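\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\HX}{H_\infty(X)}
\newcommand{\Gh}{\widehat G}
\newcommand{\bG}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\tL}{\widetilde L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Com}{\mathrm{ComAut}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1~:}\ }
\newcommand{\prf}[1]{\par\noindent{\it #1~:}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

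\title{Bernoulli automorphisms of the\\ universal hyperbolic solenoid,\\
their entropy, and their topological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The starting point of this paper is the ergodicity theorem of Biswas and Nag
\cite{BN}. Let $X=G\backslash\D$ be a compact Riemann surface of genus at
least two, uniformized by the Fuchsian group $G$. The inverse limit of the
finite unramified coverings of $X$ is the {\it universal hyperbolic solenoid}
$\HX$. It has a complex structure along its leaves and a natural probability
measure $\mu$. The group $\Com(X)$ of its base leaf preserving holomorphic
automorphisms is the commensurator of $G$ in $PSL(2,\RR)$. Theorem 5.1 of
\cite{BN} says that this group acts ergodically on $(\HX,\mu)$ if and only if
$G$ is arithmetic.

For arithmetic $G$ the group $\Com(X)$ is not even finitely generated. We
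show that one element suffices, and we determine exactly which measure
preserving transformation that element is. Let $a$ be any holomorphic
automorphism of $\HX$. If a positive power of $a$ is a deck transformation of
$\HX\to X$, then $a$ is not ergodic and has entropy zero. {\it In every other
case $a$ is isomorphic to the Bernoulli shift of infinite entropy}
[Theorems 3.1 and 4.7]. The second case occurs precisely when $G$ is
arithmetic, and it then includes every member of $\Com(X)$ whose trace is not
an algebraic integer. Such a member may well be a rotation of the base leaf.

Thus all ergodic holomorphic automorphisms, of all these solenoids, are
isomorphic as measure preserving transformations. As homeomorphisms they are
rigid. We prove in Theorem 5.1 that {\it every topological conjugacy between
two of them is holomorphic or antiholomorphic}. So the topological dynamics of
a single ergodic automorphism determines $X$ up to commensurability and
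complex conjugation.

The Bernoulli property is proved for the solenoid of an arbitrary irreducible
lattice, cocompact or not, in a semisimple Lie group. In that generality the
entropy can be finite, and we compute it in Theorem 4.4. It is either an
explicit sum of local terms or infinite, and the congruence kernel decides
which. This leads to a companion of the criterion for arithmeticity: {\it an
arithmetic lattice has the congruence subgroup property if and only if every
element of its commensurator has finite entropy on the solenoid}
[Theorem 4.8]. The ``if'' part of this statement, and nothing else in the
paper, uses the Margulis--Platonov conjecture, which is classical for most
types of groups and is proved in general in the preprint \cite{MP}.

In Section 6 we return to subgroups of $\Com(X)$. A subgroup acts ergodically
exactly when it contains a Bernoulli element [Theorem 6.1]. The Bernoulli
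property itself does not extend beyond virtually cyclic subgroups
[Proposition 6.2].

Let us describe the earlier work. The full group of holomorphic automorphisms
of $\HX$ was determined by Odden \cite{Od} and by D\v{z}ambi\'c and
Gonz\'alez-Diez \cite{DG}. The strongest earlier improvement of the ergodicity
theorem known to us is implicit in the equidistribution of Hecke points, proved
by Clozel, Oh and Ullmo \cite{COU} for congruence subgroups and by Eskin and
Oh \cite{EO} for general arithmetic subgroups. Read on the solenoid, it says
that the action of the full automorphism group is mixing. We therefore claim
no novelty for mixing, or for the ergodicity statements that follow from it.
For translations on homogeneous spaces of real Lie groups, the Bernoulli
property is due to Ornstein and Weiss \cite{OW}, Dani \cite{Da} and Kanigowski
\cite{Ka}. We follow the scheme of \cite{OW}. Our maps, however, are isometries
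along the leaves, and their expansion takes place in a profinite transversal
which is in general far from any $p$-adic Lie group. To handle it we use
Willis' theory of totally disconnected groups \cite{Wi1}, \cite{BW},
\cite{Wi2}, and the addition theorem of Giordano Bruno and Virili \cite{GV}.

\section{The solenoid and its automorphisms}

Throughout, $M$ is a nontrivial connected semisimple Lie group with trivial
center and no compact factors, $K$ is a maximal compact subgroup, and
$\D=M/K$. We fix an irreducible lattice $G\subset M$ and put
$X=G\backslash\D$. The group $G$ is finitely generated and residually finite.
With $\Gh$ its profinite completion, set $\HX=\D\times_G\Gh$. The case of
\cite{BN} is $M=PSL(2,\RR)$ with $G$ cocompact and torsion free.

\head{II.1. A homogeneous model}
Let $\La=\Com(X)$ be the commensurator of $G$ in $M$. It is countable. Let $L$
be its completion for the topology in which the finite index subgroups of $G$
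form a base at the identity. Then $L$ is a second countable, totally
disconnected, locally compact group. It contains $\Gh$ as a compact open
subgroup, and $L=\La\Gh$, $\La\cap\Gh=G$. Hence
\begin{equation}\tag{2.1}
\Om:=\La\backslash(M\times L)=M\times_G\Gh,\qquad \HX=\Om/K .
\end{equation}
We write points of $\Om$ as $[g,l]$ and points of $\HX$ as $[z,l]$. The groups
$M$ and $L$ act on $\Om$ from the right, and these actions commute. So $L$
acts on $\HX$.

The automorphism attached in \cite{BN} to $\lambda\in\La$ is right translation
by $\lambda^{-1}$, since on the base leaf $[\lambda z,1]=[z,\lambda^{-1}]$.
None of our statements is affected by this inversion. For a compact Riemann
surface, $L$ is the group of all holomorphic automorphisms of $\HX$ \cite{DG}.

For an open subgroup $O\subset L$ put $\La_O=\La\cap O$. If $U$ is compact and
open, then $\La_U$ is commensurable with $G$, and $\Om/U=\La_U\backslash M$.
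The space $\Om$ is the inverse limit of these quotients. It therefore has a
unique $M$-invariant probability measure $\mu$, which by uniqueness is also
$L$-invariant. We use the same letter for the images of $\mu$ in quotients of
$\Om$. On $\HX$ this is the measure of \cite{BN}, normalized.

The next lemma is the argument of \cite[Theorem 5.1]{BN}, applied to an open
subgroup.

\begin{stmt}{Lemma 2.2}
If $O\subset L$ is a noncompact open subgroup, then $\La_O$ is dense in $M$,
and every $O$-invariant function in $L^2(\Om)$ is constant.
\end{stmt}

\prf{Proof}
Let $U=O\cap\Gh$. The lattice $\La_U$ has index $[O:U]=\infty$ in $\La_O$, so
$\La_O$ is not discrete. By the Borel density theorem, the Lie algebra of its
closure is a nonzero ideal. Since $\La_U$ is irreducible, the closure is $M$.
An $O$-invariant function $f$ is determined by $f_0(g)=f[g,1]$. For
$\lambda\in\La_O$ we have $f_0(\lambda g)=f[g,\lambda^{-1}]=f_0(g)$ almost
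everywhere. Hence $f_0$ is constant.
\eop

\head{II.2. Bounded and unbounded automorphisms}
Call $a\in L$ {\it bounded} if $a^n\in\Gh$ for some $n\ge1$, or equivalently
if $a$ generates a relatively compact subgroup. Otherwise call it {\it
unbounded}. A member of $\La$ is bounded exactly when a positive power of it
lies in $G$.

Given $a$ and a compact open subgroup $U$, we write
$$
U_n=a^nUa^{-n},\qquad U^{(n)}=\bigcap_{i=0}^nU_i,\qquad
U_+=\bigcap_{i\ge0}U_i,\qquad U_-=\bigcap_{i\le0}U_i .
$$

\begin{stmt}{Lemma 2.3}
(a) A subgroup $\Ga\subset L$ with $[\Ga:\Ga\cap\Gh]<\infty$ lies in a compact
open subgroup, and does not act ergodically on $\HX$.

\noindent
(b) If $a$ is unbounded and $U$ is a compact open subgroup, then the groups
$U_n$, $n\in\ZZ$, generate a noncompact subgroup.
\end{stmt}

\prf{Proof}
(a) The group $\Gh$ has finitely many $\Ga$-conjugates. Their intersection $V$
is open and normalized by $\Ga$, and $W=\Ga V$ is a compact open subgroup. All
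functions pulled back from $\HX/W=\La_W\backslash\D$ are $\Ga$-invariant.

(b) Suppose the subgroup $W$ they generate is compact. Its normalizer $O$ is
open and contains $a$. The group $\La_O$ normalizes the lattice $\La_W$, so it
is not dense in $M$. By Lemma 2.2, $O$ is compact, and then $a$ is bounded.
\eop

\head{II.3. Subgroups that are tidy above}
The notation just introduced makes sense for any automorphism $a$ of a
totally disconnected locally compact group $J$. A compact open subgroup $U$ is
{\it tidy above} if $U=U_-U_+$. Willis \cite[Lemma 1]{Wi1} proved that for
every $U$, some $U^{(n)}$ is tidy above. Such subgroups thus form a base at the
identity.

Put $d(U)=[U:U\cap U_1]$. Then
\begin{equation}\tag{2.4}
[U:U^{(n)}]\le d(U)^n,\quad\text{with equality if $U$ is tidy above.}
\end{equation}
Indeed, $[U^{(n)}:U^{(n+1)}]$ is the size of an orbit of $U^{(n)}$ on
$U_n/(U_n\cap U_{n+1})$. If $U$ is tidy above, the subgroup
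$a^nU_-a^{-n}$ of $U^{(n)}$ is already transitive on this set.

The topological entropy of $a$ on $J$ is (see \cite{GV})
\begin{equation}\tag{2.5}
e(a;J)=\sup_U e_U(a),\qquad e_U(a)=\lim_{n\to\infty}\frac1n\log[U:U^{(n)}].
\end{equation}
The number $e_U(a)$ does not decrease when $U$ shrinks, and does not change
when $U$ is replaced by $U^{(n)}$. So each $e_U(a)$ is the logarithm of an
integer, and $e(a;J)$ is the supremum of $\log d(U)$ over the $U$ that are tidy
above.

\head{II.4. The arithmetic case}
By Margulis' theorem \cite[Chapter IX]{Ma}, $G$ is arithmetic if and only if
$[\La:G]=\infty$. Suppose that it is. There are then a number field $k$ and an
absolutely simple adjoint $k$-group $\bG$ with the following properties. The
group $M$ is the product of the noncompact factors of
$\bG(k\otimes\RR)^\circ$, the commensurator is
$\La=\bG(k)\cap\bG(k\otimes\RR)^\circ$, and $G$ is an arithmetic subgroup of
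$\bG(k)$; see \cite{Ma}, \cite{Bo}. Let $\tG$ be the simply connected covering
of $\bG$, and $\Af$ the ring of finite ad\`eles of $k$. The letter $v$ will
always denote a finite place.

The inclusion of $\La$ in $\bG(\Af)$ extends to a continuous homomorphism
$L\to\bG(\Af)$, $a\mapsto(a_v)$. It is proper, because the inverse image of a
compact open subgroup meets $\La$ in a group commensurable with $G$.

For $a$ in $L$, $\bG(\Af)$ or $\tG(\Af)$, let $S(a)$ be the finite set of $v$
at which $\Ad(a_v)$ has an eigenvalue of absolute value different from $1$.
These are the places at which the powers of $a_v$ are unbounded. Set
\begin{equation}\tag{2.6}
h_0(a)=\sum_v\sum_\alpha\log\max(1,|\alpha|_v).
\end{equation}
Here $\alpha$ runs through the eigenvalues of $\Ad(a_v)$, with multiplicity,
and $|\cdot|_v$ extends the normalized absolute value of $k_v$.

\begin{stmt}{Lemma 2.7}
(a) An element $a\in L$ is unbounded if and only if $S(a)\ne\emptyset$.

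\noindent
(b) If $\bG$ is isotropic over $k_v$, as it is for almost all $v$, then
$v\in S(\lambda)$ for some $\lambda\in\La$.

\noindent
(c) For $a$ in $\bG(\Af)$ or $\tG(\Af)$, that group has a base of compact open
subgroups $U$ with $\log[U:U^{(n)}]=nh_0(a)$ for all $n$.
\end{stmt}

\prf{Proof}
Part (a) follows from properness. For (b), note that $\tG(k)$ maps into $\La$,
since $\tG(k\otimes\RR)$ is connected. It is dense in $\tG(k_v)$, so it meets
the nonempty open set where $|\tr\,\Ad|_v>1$.

Part (c) is the usual computation of the scale; compare \cite{Gl}. Take
$U=\prod U_v$, with $U_v$ normalized by $a_v$ when $v\notin S(a)$. For
$v\in S(a)$, of residue characteristic $p$, split the Lie algebra according to
whether the eigenvalues of $\Ad(a_v)$ have absolute value $<1$, $=1$ or $>1$.
In the three summands choose lattices preserved respectively by $\Ad(a_v)$, by
$\Ad(a_v)^{\pm1}$ and by $\Ad(a_v)^{-1}$. Let $\mathfrak u$ be their sum, and
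put $U_v=\exp(p^j\mathfrak u)$ with $j$ large. Near zero the exponential map
is equivariant and respects Haar measures. So the place $v$ contributes to
$[U:U^{(n)}]$ the factor $\prod_{|\alpha|_v<1}|\alpha|_v^{-n}$. Since
$\det\Ad(a_v)=1$, this gives (c).
\eop

\section{Bernoulli automorphisms if and only if arithmetic}

\noindent{\bf III.1. The Bernoulli theorem~:}\
A measure preserving transformation is {\it Bernoulli} if it is isomorphic to
the shift on $(Y,\nu)^{\ZZ}$ for some standard probability space $(Y,\nu)$.

\begin{stmt}{Theorem 3.1}
Every unbounded element of $L$ is Bernoulli on $(\HX,\mu)$, and also on
$(\Om,\mu)$. No bounded element is ergodic. The lattice $G$ is arithmetic if
and only if some element of $\Com(X)$ is Bernoulli on $\HX$.
\end{stmt}

We need two lemmas. Fix an unbounded $a\in L$. As explained in the
Introduction, the first lemma can be deduced from \cite{EO}. We give a short
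proof by the normal operator argument of Howe and Moore \cite{HM}.

\begin{stmt}{Lemma 3.2}
The action of $a$ on $(\Om,\mu)$ is mixing.
\end{stmt}

\prf{Proof}
Write $(R(l)f)(y)=f(yl)$. Let $U$ be tidy above, let $D=U_+\cap U_-$, and let
$\mathcal H\subset L^2(\Om)$ be the space of $D$-invariant functions of mean
zero. As $a$ normalizes $D$, the operator $R(a)$ is unitary on $\mathcal H$.
Let $E$ be a weak limit of $R(a^n)|_{\mathcal H}$ along a sequence
$n\to+\infty$.

Take $f\in\mathcal H$, $i\in\ZZ$ and $x\in a^iU_+a^{-i}$. The element
$a^{-n}xa^n$ lies in $\bigcap_{j\ge i-n}U_j$, and these compact groups
decrease to $D$. Therefore
$$
\|R(x)R(a^n)f-R(a^n)f\|=\|R(a^{-n}xa^n)f-f\|\longrightarrow0 .
$$
So the range of $E$ is fixed by every $a^iU_+a^{-i}$. In the same way the
range of $E^*$ is fixed by every $a^iU_-a^{-i}$. Now $EE^*=E^*E$, because $E$
lies in the von Neumann algebra generated by one unitary operator. The range
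of $E^*E$ is thus fixed by every $U_i$. Lemmas 2.3(b) and 2.2 give $E=0$. As
$U$ shrinks, the spaces $\mathcal H$ become dense among the functions of mean
zero, and the lemma follows.
\eop

For a compact open subgroup $U$ and $y\in\Om$, let $\nu_{y,m}$ be the law of
$yua^mu'$, where $u$ and $u'$ are independent Haar distributed elements of
$U$. It is a $U$-invariant probability measure on $\Om$.

\begin{stmt}{Lemma 3.3}
For every $y$, the image of $\nu_{y,m}$ in $\Om/U$ converges weakly to $\mu$
as $m\to\infty$.
\end{stmt}

\prf{Proof}
For $f\in C_c(\Om/U)$ put $f_m(y)=\int f\,d\nu_{y,m}=\int_Uf(yua^m)\,du$. This
is a function on $\Om/U=\La_U\backslash M$. Since $M$ commutes with $L$,
$$
|f_m(yg)-f_m(y)|\le\sup_z|f(zg)-f(z)|\qquad(g\in M).
$$
Hence the $f_m$ are equicontinuous. By Lemma 3.2 they converge weakly in $L^2$
to the constant $\int f\,d\mu$. So they converge to it at every point.
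\eop

\head{III.2. Coupling along the leaves}
For two laws on words of length $N$ in a finite alphabet, let $\bar d_N$ be
the minimum, over all couplings, of the expected proportion of letters at
which the two words differ. A stationary process $(\xi_n)$ with finitely many
values is {\it very weak Bernoulli} if
\begin{equation}\tag{3.4}
\mathbb E\;\bar d_N\big({\rm law}(\xi_1,\dots,\xi_N\mid\xi_0,\xi_{-1},\dots),\
{\rm law}(\xi_1,\dots,\xi_N)\big)\longrightarrow0 .
\end{equation}
We use three theorems of Ornstein (\cite{Or}; see also \cite{OW}). A very weak
Bernoulli process generates a Bernoulli factor. A system generated by an
increasing sequence of Bernoulli factors is Bernoulli. Two Bernoulli
transformations of the same entropy, finite or infinite, are isomorphic.

Call a function $\xi$ on $\Om/U$ {\it regular} if it takes finitely many values
and is continuous almost everywhere. We view it as a function on $\Om$ and put
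$\xi_n(y)=\xi(ya^n)$. Then $\xi_n$ is $U_n$-invariant. For $\eps>0$ fix a
symmetric open neighborhood $B_\eps$ of $1$ in $M$, so small that $\xi$ is
constant on $yB_\eps$ for all $y$ outside a set of measure less than $\eps$.

\medskip
\prf{Proof of Theorem 3.1}
Let $U$ be tidy above and $\xi$ regular on $\Om/U$. We verify (3.4).

The functions $\xi_n$, $n\le0$, are $U_-$-invariant. The conditional measure
at $y$ for the $\sigma$-algebra of $U_-$-invariant sets is the law of $yu_-$,
where $u_-$ is Haar distributed in $U_-$. Let $\beta_y$ be the law of
$(\xi_n(yu_-))_{n\ge1}$, and $\beta$ the law of $(\xi_n)_{n\ge1}$ under $\mu$.
By convexity of $\bar d_N$ and dominated convergence, it suffices to show that
$\bar d_N(\beta_y,\beta)\to0$ for every $y$.

We first claim that, for $m\ge1$,
\begin{equation}\tag{3.5}
(\xi_{m+j}(yu_-))_{j\ge0}\ \text{ has the law of }\ (\xi_j(w))_{j\ge0},
\quad\text{where $w$ has law $\nu_{y,m}$.}
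\end{equation}
As $U_-\times U_+$ acts transitively on $U$, we may write $u=u_-u_+$ and
$u'=u'_-u'_+$, with four independent Haar distributed factors. We have
$a^{-m}U_+a^m\subset U$, so in $yua^mu'$ the factor $u_+$ is absorbed by $u'$.
Next, $a^mU_-a^{-m}\subset U_-$, so $u'_-$ is absorbed by $u_-$. Thus
$\nu_{y,m}$ is the law of $yu_-a^mu'_+$. The $\xi_j$ with $j\ge0$ are
$U_+$-invariant, and (3.5) follows.

Fix $\eps>0$, and give $\Om/U$ the metric induced by a left invariant
Riemannian metric on $M$. By Lemma 3.3 and the Skorokhod representation
theorem, for large $m$ there is a random pair $(\bar w,g)\in\Om/U\times M$
with these properties: the law of $\bar w$ is the image of $\nu_{y,m}$, the
law of $\bar wg$ is $\mu$, and $g\in B_\eps$ with probability at least
$1-\eps$. Given $(\bar w,g)$, choose $w$ in the fiber over $\bar w$ according
to the $U$-invariant probability measure on that fiber. Then $w$ has law
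$\nu_{y,m}$. The law of $w'=wg$ is $U$-invariant and projects to $\mu$, so it
is $\mu$.

For every $j$ we have $wa^j=w'a^jg^{-1}$, and $w'a^j$ has law $\mu$. Hence
$\xi_j(w)\ne\xi_j(w')$ with probability at most $2\eps$. With (3.5) this gives
$$
\bar d_N(\beta_y,\beta)\le m/N+2\eps ,
$$
which proves (3.4).

Choose a decreasing base of subgroups that are tidy above. On the
corresponding quotients $\La_U\backslash\D$ choose successively finer finite
partitions, with boundaries of measure zero, which together separate the
points of $\HX$. They generate an increasing sequence of Bernoulli factors, so
$a$ is Bernoulli on $\HX$. The same argument applies to $\Om$.

A bounded element is not ergodic, by Lemma 2.3(a). If $G$ is not arithmetic,
then $L$ is compact and all its elements are bounded. If $G$ is arithmetic,
then $\La$ contains unbounded elements by Lemma 2.7.
\eop

\section{Entropy and the congruence kernel}

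\noindent{\bf IV.1. Entropy as a growth rate of indices~:}\
Let $h(a)$ be the entropy of $a$ on $(\HX,\mu)$.

\begin{stmt}{Proposition 4.1}
For every $a\in L$ we have $h(a)=e(a;L)$. In particular $h(a)=0$ if $a$ is
bounded.
\end{stmt}

\prf{Proof}
Let $U$ be any compact open subgroup and $\xi$ a regular function on $\Om/U$.
We claim that the entropy of the process $(\xi_n)$ satisfies
\begin{equation}\tag{4.2}
h(a,\xi)\le\log d(U).
\end{equation}
Given $\eps>0$, choose $y_1,\dots,y_r$ such that $\bigcup y_iUB_\eps$ has
measure greater than $1-\eps$. Choose a measurable map $y\mapsto y'$ from
$\Om$ to $\bigcup y_iU$, with $y'\in yB_\eps$ whenever $y$ lies in the former
union. By (2.4), the word $(\xi_0(y'),\dots,\xi_n(y'))$ takes at most
$r\,d(U)^n$ values. For each $j$, the probability that $\xi_j(y')\ne\xi_j(y)$
is at most $2\eps$. By Fano's inequality, $h(a,\xi)$ exceeds $\log d(U)$ by at
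most a quantity tending to zero with $\eps$. This proves (4.2), and hence
$h(a)\le e(a;L)$.

Conversely, let $U$ be tidy above, and let $\xi$ be a measurable function with
finitely many values on $\La_U\backslash\D$. Conditioning on the
$U_-$-invariant sets, we get
$$
h(a)\ge H(\xi_1\mid\xi_0,\xi_{-1},\dots)\ge
\int H\big(\text{law of }\xi(yu_-a)\big)\,d\mu(y).
$$
The coset $u_-aU$ is uniformly distributed over the $d(U)$ cosets in
$U_-aU=UaU$. For almost every $y=[g,l]$, no nontrivial element of the
countable group $\La$ fixes $gK\in\D$. For such $y$ these cosets give distinct
points of $\La\backslash(\D\times L/U)=\La_U\backslash\D$. Let $\xi$ run
through a refining sequence which separates points. The integrand then
increases to $\log d(U)$ almost everywhere. So $h(a)\ge e(a;L)$.

A bounded element lies in a compact open subgroup. It therefore normalizes
arbitrarily small compact open subgroups, and $e(a;L)=0$.
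\eop

\head{IV.2. The entropy formula}
Let $G$ be arithmetic. Put $\cA=\tG(\Af)$, $\cA_v=\tG(k_v)$, and
$\cA_S=\prod_{v\in S}\cA_v$ for a finite set $S$ of finite places. Let $\tL$
be the completion of $\tG(k)$ for the topology defined by its arithmetic
subgroups. Strong approximation gives an exact sequence
\begin{equation}\tag{4.3}
1\longrightarrow C\longrightarrow\tL\stackrel{\rho}{\longrightarrow}\cA
\longrightarrow1 ,
\end{equation}
with $\rho$ open and proper. The profinite group $C$ is the {\it congruence
kernel}. We say that $G$ has the {\it congruence subgroup property} if $C$ is
finite.

Allowing denominators at $S$, that is, using $S$-arithmetic subgroups, one
gets in the same way an extension $\tL_S$ of $\cA/\cA_S$ by a profinite group
$C_S$. There is a natural homomorphism $\tL\to\tL_S$, which maps $C$ to $C_S$.
For these matters see \cite[Section 9.5]{PlR} and \cite{PR1}.

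\begin{stmt}{Theorem 4.4}
Let $a\in L$ be unbounded. If the kernel of $C\to C_{S(a)}$ is finite, then
$h(a)=h_0(a)$. Otherwise $h(a)=\infty$.
\end{stmt}

Together with Theorem 3.1, this identifies every ergodic element of $L$ up to
isomorphism.

We first pass from $L$ to $\tL$. The map $\tG(k)\to\La$ has finite kernel and
sends arithmetic subgroups to arithmetic subgroups. It therefore extends to a
homomorphism $\tL\to L$ which is an isomorphism between small compact open
subgroups. Let $m$ be the order of the center of $\tG$. The cokernel of
$\tG(k)\to\bG(k)$ embeds in the first Galois cohomology of that center, so it
is killed by $m$. The image of $\tL$ is open, hence closed, and so it contains
$a^m$ for every $a\in L$. Both $h$ and $h_0$ are multiplied by $m$ when $a$ is
replaced by $a^m$, while $S(a)$ is unchanged. Also (2.5) depends only on a
neighborhood of the identity. {\it So we may assume that $a\in\tL$, and then
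$h(a)=e(a;\tL)$.} Write $S=S(a)$.

The {\it contraction group} $\con(a)$ consists of the $x$ with
$a^nxa^{-n}\to1$ as $n\to+\infty$. It is normalized by every $x$ for which
$\{a^nxa^{-n}\}_{n\ge0}$ is relatively compact. It is trivial if $a$ generates
a relatively compact subgroup. We use the following known facts.

\begin{itemize}
\item[(F1)] $\rho(\con(a))=\con(\rho(a))$ \cite[Theorem 3.8]{BW}.

\item[(F2)] Let $D$ be a compact subgroup normalized by $a$. The closure of
$\con(a)\cap D$ is the intersection of the open subgroups of $D$ normalized by
$a$ \cite[Section 4]{Wi2}. In particular it is the same for $a$ and $a^{-1}$.

\item[(F3)] $e(a;J)=e(a;D)+e(a;J/D)$ for a closed normal $a$-stable subgroup
$D$ of a totally disconnected locally compact group $J$
\cite[Theorem 1.2]{GV}.

\item[(F4)] If $\cA_v$ is noncompact, its proper normal subgroups are central
\cite[Section 7.2]{PlR} and its proper open subgroups are compact \cite{Pr}.

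\item[(F5)] If all factors of $\cA_S$ are noncompact, then a topological
central extension of $\cA_S$ with dense commutator subgroup has finite kernel.
This is the finiteness of the topological fundamental group; see \cite{PRg}.
\end{itemize}

\noindent
In the situation of (F2), {\it $e(a;D)=0$ if and only if $\con(a)\cap D=1$}.
Indeed, both conditions say that the $a$-stable open subgroups form a base in
$D$. For the first, note that an open subgroup $V\subset D$ with $d(V)=1$ is
$a$-stable, as $V$ and $V_1$ have the same index.

For $v\in S$ the group $\con(a_v)$ contains the exponentials of small vectors
contracted by $\Ad(a_v)$, so it is not central. By (F1) and (F4), {\it the
image in $\cA$ of a normal subgroup of $\tL$ containing $\con(a)$ contains
$\cA_S$}.

Let $T$ be the kernel of $\tL\to\tL_S$. The kernel in Theorem 4.4 is
$T\cap C$.

\begin{stmt}{Lemma 4.5}
We have $\con(a)\subset T$ and $\rho(T)=\cA_S$. Every closed normal subgroup
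$N\subset\tL$ with $\rho(N)\supset\cA_S$ contains $T$.
\end{stmt}

\prf{Proof}
The image of $a$ in $\tL_S$ generates a relatively compact subgroup. So
$\con(a)\subset T$, and therefore $\rho(T)\supset\cA_S$. The reverse inclusion
is clear.

Let $W\subset\tL$ be a compact open subgroup. The group $\rho(NW)$ is open and
contains $\cA_S$, so $NWC$ contains an $S$-arithmetic subgroup of $\tG(k)$.
Its finite index subgroup $NW$ then contains one too. The closure in $\tL$ of
an $S$-arithmetic subgroup is the inverse image of an open subgroup of
$\tL_S$, and so contains $T$. Hence $T\subset\bigcap_WNW=N$.
\eop

The next lemma is the main step. Finite entropy makes one finite quotient of
$C$, with its translates under $a$, detect all of $\con(a)\cap C$. We play
this against the fact that the centralizer of $a_v$ is not discrete.

\begin{stmt}{Lemma 4.6}
The following are equivalent: (i) $e(a;C)<\infty$; (ii) $\con(a)\cap C=1$;
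(iii) $T$ centralizes $C$; (iv) $T\cap C$ is finite. When they hold,
$e(a;C)=0$.
\end{stmt}

\prf{Proof}
We have seen that (ii) gives $e(a;C)=0$, and hence (i). Put
$Q=\con(a)\cap C$.

(i) $\Rightarrow$ (ii). We first show that the closure $\overline Q$ is normal
in $\tL$. By (F2), its normalizer $P$ contains every $x$ for which
$\{a^nxa^{-n}\}$ is relatively compact either for $n\ge0$ or for $n\le0$. So
$P$ contains $U_-$ and $U_+$ for every $U$, and is open. It contains $C$, and
$\rho^{-1}(\cA_v)$ for all $v\notin S$. For $v\in S$ it contains the lifts of
$a_v\in\cA_v$, since these commute with $a$ modulo $C$. Thus
$\rho(P)\cap\cA_v$ is open and noncompact, and equals $\cA_v$ by (F4). An open
subgroup of $\cA$ containing every $\cA_v$ is all of $\cA$. Hence $P=\tL$.

The numbers $e_V(a)$ are logarithms of integers. So by (i) there is an open
normal subgroup $V\subset C$ with $e_V(a)=e(a;C)$. Let
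$D=\bigcap_{n\in\ZZ}V_n$. Then $e(a;C/D)\ge e_V(a)$, and (F3) gives
$e(a;D)=0$. Therefore $Q\cap D=1$.

The normalizer of $V$ in $\tL$ contains $C$. It is open, because $V$ is compact
and open in $C$. Fix $v\in S$. The centralizer of $a_v$ in $\cA_v$ is a
$p$-adic Lie group of positive dimension, so it has elements of infinite order
arbitrarily close to $1$. Choose $t\in\tL$ which normalizes $V$ and for which
$\rho(t)$ is such an element. For every $n$ we have $a^{-n}ta^n\in tC$.
Consequently $t$ normalizes every $V_n$, and it also normalizes $Q$.

All the groups $C/V_n$ are isomorphic to $C/V$. With $s=|{\rm Aut}(C/V)|$, the
element $t^s$ acts trivially on each of them, and hence on $C/D$. For $x\in Q$
we get $[t^s,x]\in Q\cap D=1$. So $t^s$ lies in the centralizer $Z'$ of
$\overline Q$, which is a normal subgroup of $\tL$. As $\rho(t^s)$ is a
noncentral element of $\cA_v$, (F4) gives $\rho(Z')\supset\cA_v$.

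This holds for all $v\in S$. We can therefore write $a=zb$, where $z\in Z'$,
and $\rho(b)$ has components $1$ at $S$ and $a_v$ elsewhere. Then $b$
generates a relatively compact subgroup, and acts on $\overline Q$ as $a$
does. Hence $Q\subset\con(b)=1$.

(ii) $\Rightarrow$ (iii). The groups $C$ and $\con(a)$ normalize each other and
meet trivially, so they commute. The centralizer of $C$ is thus a closed
normal subgroup containing $\con(a)$. Its image contains $\cA_S$, so it
contains $T$ by Lemma 4.5.

(iii) $\Rightarrow$ (iv). The group $T$ is a central extension of $\cA_S$ with
kernel $T\cap C$. Since $\cA_S$ is perfect, Lemma 4.5 applies to
$N=\overline{[T,T]}$ and gives $T=\overline{[T,T]}$. Now use (F5).

(iv) $\Rightarrow$ (ii). By Lemma 4.5, $Q\subset T\cap C$. A finite group
contracted by an automorphism is trivial.
\eop

\prf{Proof of Theorem 4.4}
By (F3) and Lemma 2.7(c), $h(a)=e(a;C)+h_0(a)$. By Lemma 4.6, the first term
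is $0$ if $T\cap C$ is finite, and is infinite otherwise.
\eop

\head{IV.3. The case of Riemann surfaces}
For Fuchsian groups only the second alternative occurs.

\begin{stmt}{Theorem 4.7}
Let $G$ be a Fuchsian group of finite covolume. Every unbounded $a\in L$,
acting on $(\HX,\mu)$, is isomorphic to the shift on $[0,1]^{\ZZ}$ with the
product of Lebesgue measures. Such elements exist if and only if $G$ is
arithmetic. In that case $\lambda\in\Com(X)$ is unbounded if and only if its
trace is not an algebraic integer.
\end{stmt}

\prf{Proof}
For the first assertion we must show that $h(a)=\infty$. Suppose not. Then $T$
centralizes $C$. Choose a compact open subgroup $U\subset\tL$ such that
$U\cap\tG(k)$ is torsion free. The group $T$ is uncountable, so there is an
element $t\ne1$ in $T\cap U$. Choose an open normal subgroup $W\subset U$ not
containing $t$. Then $W$ is the profinite completion of the fundamental group
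of the surface $Y=(W\cap\tG(k))\backslash\D$, and $t$ induces a fixed point
free deck transformation of $Y$.

Fix a prime $p$. Every continuous homomorphism $\rho(W)\to\ZZ_p$ is zero.
Indeed, $\rho(W)$ contains with finite index a product of compact open
subgroups of the $\cA_v$. Each factor has a perfect Lie algebra, and hence a
finite abelianization.

Let $\chi:W\to\ZZ_p$ be a continuous homomorphism. The homomorphism
$w\mapsto\chi(twt^{-1})-\chi(w)$ vanishes on $W\cap C$. It factors through
$\rho(W)$, so it is zero. Thus our deck transformation acts trivially on
$H^1(Y,\ZZ_p)$. Its Lefschetz number is then the Euler characteristic of $Y$,
which is negative. This contradicts the Lefschetz fixed point theorem, applied
to $Y$ with invariant cusp neighborhoods removed.

The second assertion is contained in Theorem 3.1. For the third, the
characteristic polynomial of $\Ad(\lambda)$ is
$(x-1)(x^2-((\tr\,\lambda)^2-2)x+1)\in k[x]$. So $S(\lambda)$ is empty exactly
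when $(\tr\,\lambda)^2$ is an algebraic integer.
\eop

\noindent{\it Example~:}
Let $G$ be a torsion free subgroup of finite index in the group of
automorphisms of the unit disc given by the matrices
$$
\begin{pmatrix}\alpha&\beta\sqrt3\\ \bar\beta\sqrt3&\bar\alpha\end{pmatrix},
\qquad\alpha,\beta\in\ZZ[i],\quad|\alpha|^2-3|\beta|^2=1 .
$$
It is arithmetic, and it is cocompact because $3$ is not a norm from $\QQ(i)$.
The matrix ${\rm diag}(2+i,2-i)$ belongs to the same quaternion algebra, so
the rotation $z\mapsto(3+4i)z/5$ lies in $\Com(X)$. Its trace is $4/\sqrt5$.
The continuous extension of this rotation to $\HX$ is therefore a Bernoulli
shift of infinite entropy.

\head{IV.4. Finite entropy and the congruence subgroup property}
The Margulis--Platonov conjecture, as proved in \cite{MP}, states that every
noncentral normal subgroup of $\tG(k)$ is the inverse image of an open normal
subgroup of $\cA_\Sigma$. Here $\Sigma$ is the finite set of finite places at
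which $\tG$ is anisotropic.

\begin{stmt}{Theorem 4.8}
An irreducible arithmetic lattice $G$ has the congruence subgroup property if
and only if $h(\lambda)<\infty$ for all $\lambda\in\Com(X)$. In that case
$h(a)=h_0(a)$ for all $a\in L$.
\end{stmt}

\prf{Proof}
If $C$ is finite, apply Theorem 4.4 and Proposition 4.1.

Conversely, suppose all the $h(\lambda)$ are finite, and let $Z$ be the
centralizer of $C$ in $\tL$. By Lemmas 2.7(b), 4.5 and 4.6, the closed group
$\rho(Z)$ contains $\cA_v$ for every $v\notin\Sigma$. We finish by a standard
centrality argument; compare \cite{PR1}, \cite{PR2}. The group $\tL/Z$ is
compact, so $Z$ is an intersection of open normal subgroups $O$ of finite
index in $\tL$. For each of them, \cite{MP} gives
$O\cap\tG(k)=O'\cap\tG(k)$, where $O'$ is the inverse image in $\tL$ of an open
subgroup of $\cA_\Sigma$. Since $\tG(k)$ is dense, $O=O'\supset C$. Hence $C\subset Z$,
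that is, $C$ is abelian, and $\tL$ acts on $C$ through a quotient of
$\cA_\Sigma$.

It remains to see that $\cA_\Sigma$ acts trivially. Let $\chi$ be a continuous
character of $C$, and let $n$ be its order. It is fixed by the inverse image
$O\subset\tL$ of some open normal subgroup of $\cA_\Sigma$. Let
$J=\rho^{-1}(\cA^\Sigma)$, where $\cA^\Sigma$ is the restricted product of the
$\cA_v$ with $v\notin\Sigma$. Then $J\subset Z$, so $J$ is a central extension
of $\cA^\Sigma$ by $C$. Put $J'=\overline{[J,J]}$. Its image in $\cA$ is
closed and contains the perfect groups $\cA_v$, $v\notin\Sigma$. So $\tL/J'$ is
compact, and the argument just given for $Z$ shows that $C\subset J'$. Thus
$J=J'$. Now let $x\in\rho^{-1}(\cA_\Sigma)$. The map $j\mapsto[x,j]$ takes $J$
into its central subgroup $C$, so it is a continuous homomorphism to an
abelian group, and is trivial. Hence $x$ centralizes $C$, and we may take
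$O=\tL$ for every $\chi$. So $C$ is central in $\tL$. A central congruence
kernel is finite; see \cite{PR1}.
\eop

For instance, for a prime $p$ the element ${\rm diag}(p,1,1)$ has entropy
$2\log p$ on the solenoid of $SL(3,\ZZ)$, whereas $z\mapsto pz$ has infinite
entropy on the solenoid of $PSL(2,\ZZ)$.

\medskip
\noindent{\it Remark 4.9~:}
Serre's congruence subgroup conjecture predicts that $C_{S(a)}$ is finite for
every unbounded $a$. Whenever this holds, Theorem 4.4 shows that the entropy
of any one unbounded element decides the congruence subgroup property. By work
of Raghunathan it holds for all $G$ that are not cocompact; see \cite{PR1}. We
do not prove that one element suffices for every cocompact lattice.

\section{Topological conjugacies are conformal}

In this section $X=G\backslash\D$ and $X'=G'\backslash\D$ are compact Riemann
surfaces of genus at least two, $\D$ is the unit disc, and $K$ is the
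stabilizer of $0$. Objects attached to $X'$ carry a prime, and $\delta$ is the
Poincar\'e distance.

\begin{stmt}{Theorem 5.1}
Let $a\in L$ be unbounded and let $a'\in L'$. Suppose that
$F:\HX\to H_\infty(X')$ is a homeomorphism with $F(ya)=F(y)a'$ for all $y$.
Then $F$ is holomorphic on all leaves or antiholomorphic on all leaves.
Moreover, an isometry of $\D$ conjugates $G$ to a group commensurable with
$G'$.
\end{stmt}

\prf{Proof}
The leaves are the path components, and $\widehat{G'}$ permutes those of
$H_\infty(X')$ transitively. Composing $F$ with an element of $\widehat{G'}$,
and conjugating $a'$ accordingly, we may assume that $F[z,1]=[f(z),1]$ for a
bijection $f$ of $\D$. Since the transversals are totally disconnected, $f$ is
a homeomorphism.

Let $p':H_\infty(X')\to X'$ be the projection, and let $r>0$ be smaller than
the injectivity radii of $X$ and $X'$. We use the following observation.
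Suppose that the projections to $X'$ of two continuous maps $f_1,f_2:\D\to\D$
are everywhere less than $\eps\le r$ apart. Then there is $g\in G'$ with
$\delta(f_1,gf_2)<\eps$ everywhere. Indeed, at each point exactly one $g$ has
this property, and it is locally constant.

\smallskip
{\it The boundary map.} This step follows the idea of \cite{Od}. By
compactness there is an open subgroup $U\subset\Gh$ such that $p'F(yu)$ and
$p'F(y)$ are less than $r$ apart for all $y$ and all $u\in U$. So for each
$\gamma\in\La_U$ there is $\theta(\gamma)\in G'$ with
\begin{equation}\tag{5.2}
\delta\big(f(\gamma z),\theta(\gamma)f(z)\big)<r\qquad(z\in\D).
\end{equation}
As $\La_U$ is cocompact, $f$ sends pairs of points at distance at most $1$ to
pairs at uniformly bounded distance. The same holds for $f^{-1}$. Thus $f$ is
a quasi-isometry, and induces a homeomorphism $\phi$ of the boundary circle.
By (5.2), $\phi\gamma\phi^{-1}=\theta(\gamma)$. Since $f$ is onto, (5.2) also
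shows that the group $\theta(\La_U)$ is cocompact. So it has finite index in
$G'$.

\smallskip
{\it The boundary map comes from an isometry.} Choose $\lambda\in\La$ with
$\lambda^{-1}\in aU$, and with $\lambda^{-1}$ so close to $a$ that
$p'F(y\lambda^{-1})$ and $p'F(ya)$ are always less than $r$ apart. Choose
$\lambda'\in\La'$ with $\lambda'^{-1}\in a'\widehat{G'}$. Then
$p'F(ya)=p'(F(y)\lambda'^{-1})$. By the observation, $f\lambda$ is within $r$
of $g\lambda'f$ for some $g\in G'$. Hence $\phi\lambda\phi^{-1}\in M$.

The group generated by $\La_U$ and $\lambda$ is dense in the noncompact open
group $O=\langle U,a\rangle$. It contains $\La_U$, so it equals $\La_O$. By
Lemma 2.2 it is dense in $M$. As $M$ is closed in the homeomorphism group of
the circle, $\phi M\phi^{-1}\subset M$. An injective continuous endomorphism
of $PSL(2,\RR)$ is conjugation by an isometry $\psi$ of $\D$. A homeomorphism
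of the circle commuting with $M$ is the identity, so $\phi$ is the boundary
map of $\psi$.

The isometry $\psi$ conjugates $\La_U$ onto a finite index subgroup of $G'$.
It therefore induces an isomorphism $L\to L'$ and an equivariant homeomorphism
$\Psi:\HX\to H_\infty(X')$, which is holomorphic or antiholomorphic. Replacing
$F$ by $\Psi^{-1}F$, we may assume that $X'=X$ and that $\phi$ is the
identity. We must show that $F$ is the identity.

\smallskip
{\it The displacement vanishes.} Now $\theta(\gamma)=\gamma$, so by (5.2) and
cocompactness $f$ moves points a bounded distance. For $\lambda\in\La$ put
$f_\lambda=\lambda f\lambda^{-1}$. The argument for (5.2), with $\eps$ in
place of $r$, gives $\delta(f_\gamma,f)<\eps$ for all $\gamma\in\La$ close
enough to $1$ in $L$. Hence $\delta(f_{\lambda\gamma},f_\lambda)<\eps$ for all
such $\gamma$ and all $\lambda$. The family $(f_\lambda)$ thus extends to a
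family $(f_l)_{l\in L}$ of maps of bounded displacement, continuous for uniform
convergence. By density,
$$
F[z,l]=[f_l(z),l],\qquad f_{\lambda l}=\lambda f_l\lambda^{-1}.
$$
The conjugacy equation reads $[f_{la}(z),la]=[f_l(z),la']$. So the element
$\kappa=la'a^{-1}l^{-1}$ lies in $\La$, and $\kappa f_{la}=f_l$. Then $\kappa$
has bounded displacement, so $\kappa=1$. Thus $f_{la}=f_l$ for all $l$.

Define $\Phi:\Om\to\D$ by $\Phi[g,l]=g^{-1}f_l(g(0))$. This map is well
defined, continuous and $a$-invariant. Since $a$ is ergodic on $\Om$ and $\mu$
has full support, $\Phi$ is constant. But $\Phi(y\sigma)=\sigma^{-1}\Phi(y)$
for $\sigma\in K$, so the constant is $0$. Every $f_l$ is therefore the
identity, and so is $F$.
\eop

\section{Subgroups of $\Com(X)$}

In this section $G$ is a cocompact irreducible lattice in $M$.

\head{VI.1. Ergodic subgroups}
Ergodicity of a subgroup is always due to a single element.

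\begin{stmt}{Theorem 6.1}
For a subgroup $\Ga\subset\Com(X)$ the following are equivalent: (i) $\Ga$
acts ergodically on $\HX$; (ii) $[\Ga:\Ga\cap G]=\infty$; (iii) some element of
$\Ga$ is Bernoulli on $\HX$.
\end{stmt}

\prf{Proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma 2.3(a). Assume (ii).
Then $G$ is arithmetic. By Theorem 3.1 it suffices to find an unbounded
element in $\Ga$. Suppose there is none.

Regard the Lie algebra $\mathfrak g$ of $\bG$ as a vector space over $\QQ$. By
Lemma 2.7(a), the elements of $\Ga$ act on it with integral traces. Since $G$
is cocompact, $\bG(k)$ has no nontrivial unipotent elements. So the Zariski
closure of $\Ga$ over $\QQ$ is reductive, and the algebra spanned by $\Ga$ in
${\rm End}_\QQ(\mathfrak g)$ is semisimple. The trace form on this algebra is
then nondegenerate. Choose a basis of the algebra inside $\Ga$. All of $\Ga$
lies in the $\ZZ$-span of the dual basis, so the ring generated by $\Ga$ is a
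finitely generated $\ZZ$-module. Hence $\Ga$ preserves a lattice in
$\mathfrak g$. The stabilizer in $\La$ of such a lattice is commensurable with
$G$. This contradicts (ii).
\eop

\head{VI.2. The range of the Bernoulli property}
One may ask whether a larger subgroup $\Ga$ can act as a Bernoulli shift
$(Y,\nu)^\Ga$. The answer comes from an argument familiar in the theory of
naive entropy \cite{Bu}.

\begin{stmt}{Proposition 6.2}
If the action on $(\HX,\mu)$ of an infinite subgroup $\Ga\subset\Com(X)$ is
isomorphic to a Bernoulli shift over $\Ga$, then $\Ga$ has a cyclic subgroup
of finite index.
\end{stmt}

\prf{Proof}
The action is ergodic, so $\Ga$ contains an unbounded element $a$. Let $N$ be
the compact kernel of $L\to\bG(\Af)$. The quotient $\HX/N$ is a nontrivial
factor of the $\Ga$-action. Apply (4.2) to the inverse images in $L$ of the
subgroups in Lemma 2.7(c). It shows that the entropy of $a$ on this factor is
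at most $h_0(a)$.

Let $\xi$ be a measurable function on $\HX/N$ with finitely many values and
$H(\xi)>0$. For finite $E\subset\Ga$ put
$\xi_E(y)=(\xi(y\gamma))_{\gamma\in E}$. Approximating $\xi$, we find a
function $\eta$ with finitely many values, depending on finitely many
coordinates of $Y^\Ga$, such that $H(\eta\mid\xi)<H(\eta)$. Every $E$ has a
subset $E'$, of at least a fixed positive proportion, along which the
translates of $\eta$ depend on disjoint sets of coordinates. Thus
$$
H(\xi_E)\ge H(\eta_{E'})-H(\eta_{E'}\mid\xi_{E'})
\ge|E'|\big(H(\eta)-H(\eta\mid\xi)\big)\ge c|E| ,
$$
with $c>0$ independent of $E$.

Suppose the cosets $\langle a\rangle\gamma_1,\dots,\langle a\rangle\gamma_s$
are distinct, and take $E=\{a^j\gamma_i:0\le j<n,\ 1\le i\le s\}$. Dividing by
$n$ and letting $n\to\infty$, we get $cs\le h_0(a)$. Hence $\langle a\rangle$
has finite index in $\Ga$.
\eop

\end{document}
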